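\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Ass}{\mathbf{A}}
\newcommand{\Alg}{\mathscr{A}}
\newcommand{\Blg}{\mathscr{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\hbullet}{\mathbin{\hat\bullet}}
\DeclareMathOperator{\spanlin}{span}

\begin{document}
\title[Duality for translation quantum association schemes]{A short proof of the duality for translation quantum association schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
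\subjclass[2020]{05E30, 16T05, 20G42}
\keywords{Hopf algebra, finite quantum group, association scheme, duality, Schur ring}

\begin{abstract}
We give a short proof of Gromada's duality theorem for translation quantum association schemes over finite quantum groups. The scheme and its dual are realized on one vector space as left multiplications for two different products. Both Schur products are then obtained by taking the adjoint of the fact that a comultiplication is a homomorphism.
\end{abstract}

\maketitle

\section*{Introduction}

The \emph{Bose--Mesner algebra} of an association scheme carries two products, the composition of matrices and the entrywise \emph{Schur product}. Two schemes are \emph{dual} if their algebras can be identified so that the products trade places. For a translation scheme over an abelian group, the Fourier transform supplies a dual, as shown by Tamaschke \cite{Tam63} and Delsarte \cite{Del73}. Gromada \cite{Gro24} defined quantum association schemes and extended this result to all finite quantum groups. The aim of this article is to give a simpler proof of his theorem, which is Theorem~\ref{T} below.

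The idea can be seen for an ordinary group $\Gamma$. A translation scheme consists of convolution operators. In the basis of group elements, its dual consists of diagonal matrices, that is, of multiplication operators. Up to normalization, the Schur product of the multiplications by $x$ and $y$ sends a function $a$ to
$$g\mapsto\sum_{hk=g}x(h)\,y(k)\,a(hk)=(x*y)(g)\,a(g).$$
All we did was to take the constant factor $a(hk)$ out of the sum. This step makes sense for any $*$-homomorphism of algebras with traces (Lemma~\ref{L}). Applied to the comultiplication of $\Gamma$, it computes the Schur product in the dual scheme. Applied to the comultiplication of $\hat\Gamma$, it computes the Schur product in the original one. The same lemma also gives the Plancherel formula and the homogeneity of both schemes.

The individual identities that we meet are known, and our contribution is the way of deriving the theorem. Lemma~\ref{L} is the familiar bimodule property of conditional expectations \cite{Ume54}. For a comultiplication, it is a distributive law of the kind studied by Szlach\'anyi \cite{Szl04}. Koppinen \cite{Kop96} had earlier treated Hopf algebras and Bose--Mesner algebras together as spaces with two products. The formulas for convolution and the Plancherel formula go back to \cite{LS69,VDa07}, and the Schur product of convolution operators was also computed by Wasilewski \cite{Was24}. We prove all the identities of this kind that we need. A comparison with the earlier arguments is given in Remark~\ref{R.compare}.

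\section{Finite quantum spaces and association schemes}

Inner products are linear in the second variable and $\dag$ denotes the adjoint. A finite-dimensional $*$-algebra with a faithful positive trace $\psi$ is a C*-algebra, and we regard it as a Hilbert space with $\langle a,b\rangle=\psi(a^*b)$. Tensor products carry the entrywise operations and the product trace. The following three definitions come from \cite[Sections~1, 2.1 and~4.4]{Gro24}.

\begin{defn}
A \emph{finite quantum space} $X$ is given by a finite-dimensional C*-algebra $C(X)$ with a faithful positive trace $\psi$ whose multiplication map $m$ satisfies $mm^\dag=\id$. Its Hilbert space is denoted by $l^2(X)$.
\end{defn}

With this normalization, $\psi(1)=\dim C(X)$. Indeed, for an orthonormal basis $(e_i)$ we have $\psi(1)=\|m^\dag1\|^2=\sum_{i,j}|\langle e_j,e_i^*\rangle|^2=\sum_i\|e_i^*\|^2$, and each $e_i^*$ is a unit vector.

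Write $I$ for the identity on $l^2(X)$. For operators $A,B$ on this space, we put
$$A\bullet B=m(A\otimes B)m^\dag,\qquad A^*a=(Aa^*)^*,\qquad Ja=\psi(a)1.$$

\begin{defn}
A \emph{quantum coherent algebra} over $X$ is a space of operators on $l^2(X)$ that contains $I$ and $J$ and is stable under composition, $\bullet$, $\dag$ and~$*$. It is \emph{homogeneous} if $0$ and $I$ are its only elements with $P=P^*=P\bullet P=P\bullet I=I\bullet P$. A \emph{quantum association scheme} $\Ass$ is given by a homogeneous quantum coherent algebra, denoted by $\spanlin\Ass$.
\end{defn}

\begin{defn}\label{D.dual}
Consider quantum coherent algebras $\Alg$ and $\Blg$ over quantum spaces of the same dimension $n$. We call $\Blg$ \emph{dual} to $\Alg$ if some linear bijection $\Psi\colon\Alg\to\Blg$ satisfies, for all $A,A'\in\Alg$,
\begin{align*}
\Psi(AA')&=\Psi(A)\bullet\Psi(A'),&n\Psi(A\bullet A')&=\Psi(A)\Psi(A'),\\
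\Psi(A^\dag)&=\Psi(A)^*,&\Psi(A^*)&=\Psi(A)^\dag.
\end{align*}
\end{defn}

Our only tool is the following.

\begin{lem}\label{L}
Let $\Theta$ be a $*$-homomorphism between finite-dimensional $*$-algebras with faithful positive traces. For $a$ in its domain and $\xi$ in its codomain,
$$\Theta^\dag(\xi\,\Theta(a))=\Theta^\dag(\xi)\,a,\qquad
\Theta^\dag(\Theta(a)\,\xi)=a\,\Theta^\dag(\xi),\qquad
\Theta^\dag(\xi^*)=\Theta^\dag(\xi)^*.$$
\end{lem}
\begin{proof}
By the trace property, $\langle u,vw\rangle=\langle uw^*,v\rangle$ and $\langle u,v^*\rangle=\langle v,u^*\rangle$ in both algebras. So, for every $b$,
\begin{gather*}
\langle b,\Theta^\dag(\xi\,\Theta(a))\rangle=\langle\Theta(ba^*),\xi\rangle=\langle b,\Theta^\dag(\xi)\,a\rangle,\\
\langle b,\Theta^\dag(\xi^*)\rangle=\langle\xi,\Theta(b^*)\rangle=\langle b,\Theta^\dag(\xi)^*\rangle.
\end{gather*}
These are the first and the third equality. Together, they imply the second.
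\end{proof}

\section{Finite quantum groups}

\subsection{Background in Hopf algebras}
Here we collect what is needed to state the theorem.

\begin{defn}\label{D.group}
A \emph{finite quantum group} $\Gamma$ is a finite quantum space together with a Hopf $*$-algebra structure $(\Delta,\epsilon,S)$ on $C(\Gamma)$ for which the trace is invariant:
\begin{equation}\label{eq.Haar}
(\psi\otimes\id)\Delta(a)=\psi(a)1=(\id\otimes\psi)\Delta(a).
\end{equation}
\end{defn}

This is the setting of \cite{Gro24}. Every finite-dimensional Hopf $*$-algebra that is a C*-algebra has exactly one such trace, its normalized Haar functional; see \cite{VDa97} and \cite[Section~4.1]{Was24}. The antipode reverses the multiplication and the comultiplication, and it satisfies
\begin{equation}\label{eq.S}
S^2=\id,\qquad S(a^*)=S(a)^*,\qquad\psi S=\psi;
\end{equation}
see \cite{VDa97,Tim08} or Remark~\ref{R.S}. In particular, $S$ is a self-adjoint unitary.

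From now on, we fix $\Gamma$ and put $V=l^2(\Gamma)$ and $n=\dim V=\psi(1)$. The product of $C(\Gamma)$ is written as $xy$. We further denote
$$x*y=\Delta^\dag(x\otimes y),\qquad\delta=\epsilon^\dag(1),\qquad x^\star=S(x^*).$$

\begin{defn}
The \emph{dual} $\hat\Gamma$ is given by the space $C(\hat\Gamma)=V$ with the product $x*y$, unit $\delta$, involution $\star$, comultiplication $m^\dag$, counit $\psi$ and antipode $S$. The \emph{Fourier transform} $\Phi\colon x\mapsto\hat x$ is the identity of $V$, viewed as a map $C(\Gamma)\to C(\hat\Gamma)$.\footnote{In \cite{Gro24}, $C(\hat\Gamma)$ may be any isomorphic copy of this Hopf $*$-algebra. An isomorphism preserves the normalized Haar functional and hence all the structure used below, so nothing is lost by taking $\Phi=\id$.}
\end{defn}

Recall why this is a Hopf $*$-algebra. Its Hopf algebra axioms are the adjoints of those of $C(\Gamma)$. The map $\star$ is an antiunitary involution that preserves $m$ and $1$ and reverses $\Delta$. Taking adjoints, it preserves $m^\dag$ and $\psi$ and reverses $\Delta^\dag$.

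\subsection{The trace of the dual}
Lemma~\ref{L} for $\Theta=\epsilon$ and the adjoint of Equation~\eqref{eq.Haar} give, respectively,
\begin{equation}\label{eq.units}
\delta x=\epsilon(x)\delta=x\delta,\qquad 1*x=\psi(x)1=x*1.
\end{equation}

\begin{prop}\label{P.dual}
We have $\epsilon(x^\star*y)=\langle x,y\rangle$ for all $x,y\in V$, and $\hat\Gamma$ is a finite quantum group with the trace $n\epsilon$.
\end{prop}
\begin{proof}
Write $\Delta(x)=\sum x_{(1)}\otimes x_{(2)}$. As in \cite[Proposition~2.2]{VDa07}, we use the antipode axiom in the form $x\otimes y=\sum\Delta(x_{(1)})\,(1\otimes S(x_{(2)})y)$. By Lemma~\ref{L} and~\eqref{eq.units}, applying $\Delta^\dag$ gives $x*y=\sum x_{(1)}\,\psi(S(x_{(2)})y)$. Hence
\begin{equation}\label{eq.form}
\epsilon(x*y)=\psi(S(x)y).
\end{equation}
By \eqref{eq.S}, the right-hand side is symmetric in $x$ and $y$, and it becomes $\langle x,y\rangle$ when $x$ is replaced by $x^\star$. So $\epsilon$ is a faithful positive trace on $C(\hat\Gamma)$. Its invariance under $m^\dag$ is the adjoint of the first half of \eqref{eq.units}.

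The trace $n\epsilon$ induces the inner product $n\langle\cdot,\cdot\rangle$, for which the product $\Delta^\dag$ has the adjoint $\frac1n\Delta$. This normalization is the required one, since Lemma~\ref{L} with $\xi=1\otimes1$ gives $\Delta^\dag\Delta(a)=(1*1)a=na$.
\end{proof}

\begin{rem}\label{R.S}
The facts \eqref{eq.S} need not be quoted, since we derived \eqref{eq.form} without them. Putting $y=1$ there gives $\psi S=\psi$. Conjugating \eqref{eq.form} and using $(x*y)^*=x^**y^*$ from Lemma~\ref{L} gives $S(x)^*=S(x^*)$. Then $S^2=\id$, because $S(S(x^*)^*)=x$ in every Hopf $*$-algebra.
\end{rem}

Thus $l^2(\hat\Gamma)$ is just $V$ with the inner product multiplied by $n$. The adjoint of an operator $V\to V$ is not affected by this factor. We denote the Schur product, the conjugation and the operator $J$ over $\hat\Gamma$ by $\hbullet$, $\star$ and $\hat J$. Explicitly,
\begin{equation}\label{eq.dualops}
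B\hbullet B'=\tfrac1n\Delta^\dag(B\otimes B')\Delta,\qquad B^\star a=(Ba^\star)^\star,\qquad\hat Ja=n\epsilon(a)\delta.
\end{equation}

\section{Translation quantum association schemes}

\begin{defn}[{\cite[Section~4.4]{Gro24}}]
For $x\in V$, let $A_x$ be the convolution operator $a\mapsto x*a$. A quantum association scheme over $\Gamma$ is a \emph{translation scheme} if its algebra consists of such operators. A \emph{quantum Schur ring} is a subspace $R\subseteq V$ that is a unital involutive subalgebra of both $C(\Gamma)$ and $C(\hat\Gamma)$.
\end{defn}

The convolution of $\hat\Gamma$ is the adjoint of its comultiplication $m^\dag$ for the rescaled inner product, which is $nm$. So the convolution operators $B_x:=A_{\hat x}$ of $\hat\Gamma$ are multiplication operators of $\Gamma$, and we have to compare the two families
$$A_xa=x*a,\qquad B_xa=n\,xa.$$

\begin{prop}\label{P.table}
For all $x,y\in V$,
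\begin{align*}
A_xA_y&=A_{x*y},&B_xB_y&=nB_{xy},\\
A_x^\dag&=A_{x^\star},&B_x^\dag&=B_{x^*},\\
A_x\bullet A_y&=A_{xy},&B_x\hbullet B_y&=B_{x*y},\\
A_x^*&=A_{x^*},&B_x^\star&=B_{x^\star}.
\end{align*}
In addition, $A_\delta=I$, $A_1=J$, $B_1=nI$ and $B_\delta=\hat J$.
\end{prop}
\begin{proof}
The inner product of $V$ is $\epsilon(x^\star*y)=\psi(x^*y)$. Hence the left regular representations $x\mapsto A_x$ of $C(\hat\Gamma)$ and $x\mapsto\frac1nB_x$ of $C(\Gamma)$ are $*$-representations. This gives the first two rows.

The third row is Lemma~\ref{L} for the two comultiplications, namely $\Theta=m^\dag$ on $C(\hat\Gamma)$ with the trace $\epsilon$, and $\Theta=\Delta$ on $C(\Gamma)$:
\begin{align*}
(A_x\bullet A_y)a&=m\bigl((x\otimes y)*m^\dag(a)\bigr)=(xy)*a,\\
(B_x\hbullet B_y)a&=n\,\Delta^\dag\bigl((x\otimes y)\,\Delta(a)\bigr)=n\,(x*y)\,a.
\end{align*}
For the same two maps, the last equality of the lemma says that $(xa^\star)^\star=x^\star a$ and $(x*a^*)^*=x^**a$, which is the fourth row. The formulas for the units follow from \eqref{eq.units} and \eqref{eq.dualops}.
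\end{proof}

\begin{thm}[{Gromada \cite[Section~4.4]{Gro24}}]\label{T}
Let $\Gamma$ be a finite quantum group. Translation schemes $\Ass$ over $\Gamma$ correspond bijectively to quantum Schur rings $R\subseteq l^2(\Gamma)$ by $\spanlin\Ass=\{A_x\mid x\in R\}$. For each of them,
$$\spanlin\hat\Ass=\{A_{\hat x}\mid x\in R\}$$
defines a translation scheme over $\hat\Gamma$, which is dual to $\Ass$ via $A_x\mapsto A_{\hat x}$.
\end{thm}
\begin{proof}
The linear maps $x\mapsto A_x$ and $x\mapsto B_x$ are injective, as $A_x\delta=x$ and $B_x1=nx$. By Proposition~\ref{P.table}, each of them takes a subspace $R$ to a quantum coherent algebra exactly when $R$ is a quantum Schur ring. These algebras are homogeneous. Indeed, by \eqref{eq.units},
$$A_x\bullet I=A_{x\delta}=\epsilon(x)I,\qquad B_x\hbullet I=\tfrac1nB_{x*1}=\psi(x)I,$$
so a Schur projection below $I$ is a multiple of $I$, and hence it is $0$ or $I$. Finally, the table in Proposition~\ref{P.table} shows that $\Psi\colon A_x\mapsto B_x$ satisfies the four equations of Definition~\ref{D.dual}.
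\end{proof}

\begin{rem}
In \cite{Gro24}, the algebra $\spanlin\hat\Ass$ is also written as $\{\hat A\mid A\in\spanlin\Ass\}$. This hat has to be read as $A_x\mapsto A_{\hat x}$, which is how it is used there in the proof of the subsequent proposition. It cannot mean $\Phi A\Phi^{-1}$, because for $n>1$ no $A_x$ equals $\hat J$. Indeed, evaluating $A_x=\hat J$ at $\delta$ would make $x$ a multiple of $\delta$, and so $A_x$ a multiple of $I$, whereas $\hat J$ has rank one.
\end{rem}

\begin{ex}
Take an ordinary finite group $\Gamma$ and a translation scheme $\{A_0,\dots,A_d\}$ given by a partition $\Gamma_0,\dots,\Gamma_d$. Then $R$ consists of the functions constant on each part, and $\Psi(A_i)$ is $n$ times the projection of $\C\Gamma$ onto the span of $\Gamma_i$. If the scheme is commutative with primitive idempotents $E_j=\frac1n\sum_iQ_{ij}A_i$, then the adjacency matrix $\Psi(E_j)$ of the dual multiplies every $g\in\Gamma_i$ by $Q_{ij}$. This recovers the explicit formula of \cite[Section~4.4]{Gro24}.
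\end{ex}

\begin{rem}\label{R.compare}
The proof in \cite{Gro24} has two parts. The first passes to the dual through four lemmata, one of them quoted from \cite{LS69}, and a rule for transforming adjoints, transposes and conjugates of arbitrary tensors. The second computes $A_x\bullet A_y$, $A_x^\dag$ and $A_x^*$ by string diagrams. There the bialgebra law is rotated using two different bilinear forms, and the resulting antipodes are moved through the diagram.

One could also assemble a proof from the results of Wasilewski on convolution operators \cite[Section~4]{Was24} and the Fourier calculus of \cite{VDa07} or \cite[Section~1]{BSS15}. In \cite{BSS15}, each of the two rules exchanging product and convolution takes its own computation with the antipode, and the Schur product is a further step.

In the proof above, the Schur products are evaluated straight from their definition by Lemma~\ref{L}, and neither transposes nor diagrams are needed. The only computation with the antipode axiom is the one leading to \eqref{eq.form}, which identifies the inner product of $\hat\Gamma$.
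\end{rem}

\end{document}
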